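\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd,tikz}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\ZZ{\mathbf{Z}}
\def\QQ{\mathbf{Q}}
\def\FF{\mathbf{F}_2}
\def\<{\langle}
\def\>{\rangle}
\def\coker{\operatorname{coker}}
\def\im{\operatorname{im}}
\def\Zb{\overline{Z}}
\def\Bb{\overline{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Critical groups and reflective symmetry]{A short proof of
  Berget's theorem on critical groups and reflective symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A graph $G$ with reflective symmetry determines two smaller graphs
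  $G_+$ and $G_-$. Berget constructed a map of critical groups
  $K(G_+)\oplus K(G_-)\to K(G)$, described its kernel and cokernel by
  symmetric bicycles, and found the ratio of their orders. We show, by
  one application of the snake lemma, that this map has the same kernel
  and cokernel as a restriction map between two binary vector spaces.
  Every part of Berget's theorem can be read off from that map, and no
  connectivity hypothesis is needed.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Following Berget \cite{berget}, we say that a finite graph $G=(V,E)$ has
\textbf{reflective symmetry} if it comes with a non-degenerate drawing
in the plane for which
\begin{enumerate}
\item the reflection $\phi$ in a vertical axis preserves the drawing,
  and
\item no edge crosses the axis, and each edge fixed by $\phi$ lies along
  it.
\end{enumerate}
The graph need not be planar. Sorting vertices and edges by position
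gives
\[
V=V_L\sqcup V^\phi\sqcup V_R,\qquad E=E_L\sqcup E^\phi\sqcup E_R.
\]
The involution $\phi$ exchanges the left and right blocks, and the edges
in $E_L$ have their ends in $V_L\cup V^\phi$. The fixed edges lie on a
line, so they form a forest.

Write $H=(V_L\cup V^\phi,\,E_L\cup E^\phi)$ for the left half of $G$,
axis included. Inserting a midpoint in every fixed edge of $H$ produces
a graph $G_+=(V_+,E_+)$. Merging $V^\phi$ to one vertex $*$ in the graph
$(V_R\cup V^\phi,E_R)$ produces a graph $G_-=(V_-,E_-)$. We keep
isolated vertices, and $*$ is isolated if $V^\phi$ is empty.

\begin{example}\label{ex:running}
  Let $G$ be a $2n$-cycle together with a chord that joins two opposite
  vertices and lies on the axis. Then $G_+$ is an $(n+2)$-cycle and
  $G_-$ is an $n$-cycle. Here is the case $n=3$.
  \[
  \begin{tikzpicture}[thick,
    v/.style={draw,circle,fill=white,inner sep=2.2pt}]
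    \draw (0,1)--(-.9,.5)--(-.9,-.5)--(0,-1)--(.9,-.5)--(.9,.5)--(0,1)
      --(0,-1);
    \foreach \p in {(0,1),(-.9,.5),(-.9,-.5),(0,-1),(.9,-.5),(.9,.5)}
      \node[v] at \p {};
    \node at (0,-1.5) {$G$};
    \draw (4,1)--(3.1,.5)--(3.1,-.5)--(4,-1)--(4,1);
    \foreach \p in {(4,1),(3.1,.5),(3.1,-.5),(4,-1)} \node[v] at \p {};
    \node[v,fill=black] at (4,0) {};
    \node at (3.6,-1.5) {$G_+$};
    \draw (6.2,0)--(7.1,.5)--(7.1,-.5)--(6.2,0);
    \foreach \p in {(6.2,0),(7.1,.5),(7.1,-.5)} \node[v] at \p {};
    \node at (5.85,0) {$*$};
    \node at (6.7,-1.5) {$G_-$};
  \end{tikzpicture}
  \]
\end{example}

The critical group $K(G)$, defined in Section~\ref{sec:critical}, has
order $\kappa(G)$, the number of maximal forests of $G$. The study of
$G_+$ and $G_-$ begins with the following count \cite{cyz}, which Zhang
and Yan \cite{zy} extended to weighted graphs with an involution.

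\begin{theorem}[Ciucu--Yan--Zhang]
  If $G$ is a connected plane graph with reflective symmetry whose axis
  passes through $\omega$ bounded faces, then
  $\kappa(G)=2^{\omega}\kappa(G_+)\kappa(G_-)$.
\end{theorem}

Berget lifted this factorization to critical groups. His statement
involves \textbf{bicycles}, the edge sets that are cuts and have even
degree at every vertex. It also involves the involution $\psi$ of the
edges of $G_+\sqcup G_-$ that swaps the two halves of each subdivided
edge, and swaps $e\in E_L\subset E_+$ with $\phi(e)\in E_-$. We give a
new proof of his theorem, in the following form.

\begin{theorem*}
  For every graph $G$ with reflective symmetry there is a homomorphism
  \[
  f^*:K(G_+)\oplus K(G_-)\to K(G)
  \]
  with the following properties.
  \begin{enumerate}
  \item Both $\ker(f^*)$ and $\coker(f^*)$ are annihilated by $2$.
  \item The kernel is isomorphic to the space of $\psi$-fixed bicycles
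    of $G_+\sqcup G_-$. The cokernel is dual, and hence isomorphic, to
    the space of $\phi$-fixed bicycles of $G$.
  \item If exactly $c$ components of $G_+$ meet the axis, then
    \[
    \frac{|K(G)|}{|K(G_+)\oplus K(G_-)|}
    =\frac{|\coker(f^*)|}{|\ker(f^*)|}=2^{|V^\phi|-|E^\phi|-c}.
    \]
  \end{enumerate}
\end{theorem*}

The map $f^*$ is Berget's, and the identifications in (2) will be given
by formulas. His form of (3) is the case $c=1$, where $G_+$ is connected
and meets the axis. (The second condition is tacit in \cite{berget};
when it fails the ratio is $1$.)

\begin{corollary}
  In the notation of the Main Theorem,
  \[
  \kappa(G)=2^{|V^\phi|-|E^\phi|-c}\,\kappa(G_+)\kappa(G_-).
  \]
\end{corollary}

The proof in \cite{berget} treats the three parts separately. The first
two use the transpose of $f$, the $\QQ/\ZZ$-valued pairing on critical
groups, and a functorial comparison of $K/2K$ with bicycles, which are
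developed in two appendices. The third uses a second presentation of the
kernel and cokernel, bases of symmetric bonds, and an analysis of paths
between components of the fixed subgraph. We replace all of this with
one statement, Proposition~\ref{prop:exact}: \emph{the map $f^*$ has the
same kernel and cokernel as the map that takes a binary cycle of $H$,
discards its fixed edges, and reads the rest modulo the cuts of $G_-$.}
Part (1) is then immediate, part (2) is a translation, and part (3) is
a difference of two dimensions. The matrix-tree theorem plays no role in
the Main Theorem.

Our tools are standard. The description of $K(G)$ by the cycle lattice
comes from Bacher, de la Harpe and Nagnibeda \cite{bhn}, and its link
with bicycles goes back to Berman \cite{berman}. Reiner and Tseng
\cite{rt} use diagram chases on symmetric and antisymmetric sublattices
to study critical groups of double covers. Meyer and Zakharov \cite{mz}
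study a different map, the pushforward to a quotient graph of groups,
for involutions that may have fixed points.

Section~\ref{sec:critical} fixes notation and Section~\ref{sec:map}
constructs the exact sequence. Parts (2) and (3) of the Main Theorem are
deduced in Sections~\ref{sec:bicycles} and~\ref{sec:orders}.

\section{Cycles, bonds and critical groups}\label{sec:critical}

In this section $G=(V,E)$ may be any finite oriented graph, with loops
and parallel edges allowed. Let $\partial:\ZZ E\to\ZZ V$ be its boundary
map, and give $\ZZ E$ and $\ZZ V$ their standard inner products. The
\textbf{cycles}, the \textbf{bonds} and the \textbf{critical group} are
\[
Z=\ker\partial,\qquad B=\im\partial^t,\qquad K(G)=\ZZ E/(Z+B).
\]
The same definitions over $\FF=\ZZ/2$ give subspaces $\Zb$ and $\Bb$ of
$\FF E$, and $\Zb\cap\Bb$ is the space of bicycles. We write $\bar x$
for the reduction of a vector $x$ modulo $2$. By definition $Z=B^\perp$,
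$\Zb=\Bb^\perp$, and $\Bb$ is the reduction of $B$. We need three more
familiar facts.

\begin{lemma}\label{lem:standard}
  We have $B=Z^\perp$ and $\Bb=\Zb^\perp$. Reduction gives an
  isomorphism $Z/2Z\cong\Zb$. If $G$ has $k$ components, then $\Zb$ and
  $\FF E/\Bb$ both have dimension $|E|-|V|+k$.
\end{lemma}
\begin{proof}
  Fix a maximal forest $T$. Over either ring, the fundamental cycles
  $z_e$ of the $|E|-|V|+k$ edges $e\notin T$ are a basis of the cycles.
  Any edge vector $x$ agrees on $T$ with some $\partial^t u$. If $x$ is
  orthogonal to all cycles, then $x-\partial^t u$ vanishes on $T$ and is
  orthogonal to each $z_e$, so it is zero. All the assertions follow.
\end{proof}

In particular $K(G)$ is finite, and an integer vector $x$ with $2x\in B$
lies in $B$. Since $Z\cap B=0$, there is an exact sequence
\begin{equation}\label{eq:presentation}
  0\to Z\to \ZZ E/B\to K(G)\to 0.
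\end{equation}

\section{An exact sequence arising from a reflective symmetry}
\label{sec:map}

Now let $G$ have reflective symmetry. Choose an orientation preserved by
$\phi$, and let $H$, $G_+$ and $G_-$ inherit it. Their cycles and bonds
carry the subscripts $H$, $+$ and $-$. For $G_+\sqcup G_-$ we use
primes:
\[
E'=E_+\sqcup E_-,\quad Z'=Z_+\oplus Z_-,\quad B'=B_+\oplus B_-,\quad
K'=K(G_+)\oplus K(G_-).
\]

We use $\phi$ to identify $E_R=E_-$ with $E_L$, and $V_R$ with $V_L$.
Edge vectors can then be written as
\[
(l,a,r)\text{ on }G,\qquad (x,a)\text{ on }H,\qquad
(x,a,a';y)\text{ on }G_+\sqcup G_-.
\]
Here $l,r,x,y$ are indexed by $E_L$, and $a,a'$ by $E^\phi$. On $G$ the
entries $l$ and $r$ are the left and right parts. On $G_+\sqcup G_-$ the
entries $a$ and $a'$ record the first and second halves of the
subdivided edges, and $y$ is the part on $G_-$. The map
$f:\ZZ E'\to\ZZ E$ of \cite[Section~3]{berget} is
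\[
f(x,a,a';y)=(x-y,\ a+a',\ x+y).
\]

\begin{lemma}\label{lem:fold}
  The following statements hold over $\ZZ$, and also over $\FF$.
  \begin{enumerate}
  \item[(a)] $(x,a,a')\in Z_+$ if and only if $a=a'$ and
    $(x,a)\in Z_H$;\\
    $(x,a,a')\in B_+$ if and only if $(x,a+a')\in B_H$.
  \item[(b)] $(x,a)\in Z_H$ implies $x\in Z_-$;\\
    $y\in B_-$ implies $(y,0)\in B_H$.
  \item[(c)] $(l,a,r)\in Z$ if and only if $(l+r,a)\in Z_H$ and
    $r\in Z_-$;\\
    $(l,a,r)\in B$ if and only if $(l,a)\in B_H$ and $r-l\in B_-$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We start with cycles, writing $\partial$ for the boundary map of $H$.
  In (a), the cycle condition at the midpoints says $a=a'$, and the
  remaining conditions are those of $H$. Next, $y\in Z_-$ exactly when
  $\partial y$ vanishes on $V_L$. Indeed, the condition at $*$ follows
  from the others, because the coefficients of a boundary sum to zero.
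  As $\partial a$ always vanishes on $V_L$, this gives (b). Finally,
  $(l,a,r)\in Z$ means that $\partial l$ and $\partial r$ vanish on
  $V_L$ and that $\partial(l+r+a)$ vanishes on $V^\phi$. Equivalently,
  $\partial r$ vanishes on $V_L$ and $\partial(l+r+a)=0$, which is (c).

  Bonds are the vectors orthogonal to all cycles. So each statement
  about bonds follows from the one above it, by the respective
  identities
  \begin{align*}
    \<(x,a,a'),(p,s,s)\> &= \<(x,a+a'),(p,s)\>,\\
    \<(y,0),(p,s)\> &= \<y,p\>,\\
    \<(l,a,r),(p-q,s,q)\> &= \<(l,a),(p,s)\>+\<r-l,q\>,
  \end{align*}
  in which $(p,s)$ ranges over $Z_H$ and $q$ over $Z_-$.
\end{proof}

Define a linear map over $\FF$ by
\[
\rho:\Zb_H\to \FF E_L/\Bb_-,\qquad \rho(x,a)=x+\Bb_-.
\]

\begin{proposition}\label{prop:exact}
  The map $f$ induces a homomorphism $f^*:K'\to K(G)$, and there is an
  exact sequence
  \[
  0\to\ker(f^*)\to\Zb_H\xrightarrow{\ \rho\ }\FF E_L/\Bb_-
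  \to\coker(f^*)\to0.
  \]
\end{proposition}
\begin{proof}
  The letters (a), (b), (c) refer to Lemma~\ref{lem:fold} over $\ZZ$.

  \emph{Cycles.} By (a) we have $Z'\cong Z_H\oplus Z_-$. By (c), the map
  $(l,a,r)\mapsto((l+r,a),r)$ is an isomorphism $Z\cong Z_H\oplus Z_-$.
  In these coordinates $f$ is
  \[
  ((x,a),y)\mapsto(2(x,a),\ x+y),
  \]
  and $x\in Z_-$ by (b). Hence $f$ maps $Z'$ into $Z$, with image
  $2Z_H\oplus Z_-$. Thus $Z/f(Z')\cong\Zb_H$, where the cycle $(x,a,0)$
  of $G$ represents $(\bar x,\bar a)$.

  \emph{Bonds.} By (c), (b) and (a) in turn,
  \begin{align*}
    f(x,a,a';y)\in B
    &\iff 2y\in B_-\text{ and }(x-y,a+a')\in B_H\\
    &\iff y\in B_-\text{ and }(x,a+a')\in B_H\\
    &\iff (x,a,a';y)\in B'.
  \end{align*}
  So $f$ induces an injection $\ZZ E'/B'\to\ZZ E/B$. The image
  $f(\ZZ E')$ consists of the triples with $l\equiv r \pmod 2$, so it is
  the kernel of the surjection
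  \[
  \pi:\ZZ E\to\FF E_L,\qquad \pi(l,a,r)=\bar r-\bar l.
  \]
  By (c) we have $\pi(B)=\Bb_-$. The cokernel of the injection is
  therefore $\FF E_L/\Bb_-$.

  We now have a map between two copies of \eqref{eq:presentation}:
  \[
  \begin{CD}
    0 @>>> Z' @>>> \ZZ E'/B' @>>> K' @>>> 0\\
    @. @VVfV @VVfV @VV{f^*}V @.\\
    0 @>>> Z @>>> \ZZ E/B @>>> K(G) @>>> 0.
  \end{CD}
  \]
  The middle arrow is injective, and the first two cokernels have just
  been computed. The map between them is $\rho$, since
  $\pi(x,a,0)=\bar x$. The snake lemma gives the sequence.
\end{proof}

The two middle terms are vector spaces over $\FF$, so part (1) of the
Main Theorem is proved.

\section{Identifying the symmetric bicycles}\label{sec:bicycles}

Here we apply Lemma~\ref{lem:fold} over $\FF$. In our coordinates the
two involutions are
\[
\psi(x,a,a';y)=(y,a',a;x),\qquad \phi(l,a,r)=(r,a,l).
\]

\begin{proposition}\label{prop:ker}
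  The group $\ker(f^*)$ is isomorphic to the space of $\psi$-fixed
  bicycles of $G_+\sqcup G_-$.
\end{proposition}
\begin{proof}
  A $\psi$-fixed vector has the form $(x,a,a;x)$. By (a) and (b), it is
  a cycle exactly when $(x,a)\in\Zb_H$, and a bond exactly when
  $x\in\Bb_-$. Together these say that $(x,a)$ lies in
  $\ker\rho\cong\ker(f^*)$.
\end{proof}

To make this explicit, lift a $\psi$-fixed bicycle $h$ to a cycle
$z=(x,a,a;y)\in Z'$ and to a bond $b\in B'$. \emph{The element of
$\ker(f^*)$ corresponding to $h$ is the class of $(z-b)/2$.} Indeed, $f$
kills $h$ modulo $2$, so $f(z)/2\in Z$ and $f(b)/2\in B$. The connecting
map of the snake lemma therefore sends this class to that of $f(z)/2$,
whose $Z_H$-coordinate is $(x,a)$.

\begin{proposition}\label{prop:coker}
  The inner product modulo $2$ induces a perfect pairing between
  $\coker(f^*)$ and the space of $\phi$-fixed bicycles of $G$.
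\end{proposition}
\begin{proof}
  The dual of $\coker\rho$ consists of the $w\in\FF E_L$ orthogonal to
  $\Bb_-$ and to every $x$ with $(x,a)\in\Zb_H$. These conditions say
  \begin{equation}\label{eq:dual}
    w\in\Zb_-\quad\text{and}\quad (w,0)\in\Bb_H.
  \end{equation}
  By (c), a $\phi$-fixed vector $(w,a,w)$ is a bicycle exactly when
  $w\in\Zb_-$, $(0,a)\in\Zb_H$ and $(w,a)\in\Bb_H$. The fixed edges form
  a forest, so the middle condition says $a=0$, and what remains is
  \eqref{eq:dual}. Finally, $\pi$ induces the isomorphism
  $\coker(f^*)\cong\coker\rho$, and
  $\<\pi(v),w\>=\<\bar v,(w,0,w)\>$ for all $v\in\ZZ E$.
\end{proof}

This proves part (2) of the Main Theorem.

\begin{example}
  In Example~\ref{ex:running}, the source and target of $\rho$ have
  dimension one. The cycle $H$ is sent to the whole edge set of the
  $n$-cycle $G_-$, which is a cut just when $n$ is even. For odd $n$,
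  then, $f^*$ is an isomorphism $\ZZ/(n+2)\oplus\ZZ/n\to K(G)$. For even
  $n$ its kernel and cokernel have order two. The corresponding bicycles
  are all of $G_+\sqcup G_-$ and the outer $2n$-cycle of $G$.
\end{example}

\begin{remark}
  The proof of the Main Theorem uses that the fixed edges form a forest
  only in Proposition~\ref{prop:coker}. For an abstract graph made by
  gluing two copies of a graph $H$ along an arbitrary subgraph, the
  theorem holds with the same proof, provided that the cokernel is
  paired with the $\phi$-fixed bicycles \emph{containing no fixed edge}.
\end{remark}

\section{Comparing the orders of $\ker(f^*)$ and $\coker(f^*)$}
\label{sec:orders}

It remains to count the dimensions of the source and target of $\rho$.

\begin{proof}[Proof of part (3) of the Main Theorem]
  The graph $H$ has $c$ components that meet the axis; suppose it has
  $d$ others. Then $G_-$ has $|V_L|+1$ vertices and $d+1$ components. By
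  Lemma~\ref{lem:standard},
  \begin{align*}
    \dim \FF E_L/\Bb_- &= |E_L|-|V_L|+d,\\
    \dim \Zb_H &= |E_L|+|E^\phi|-|V_L|-|V^\phi|+c+d.
  \end{align*}
  For any homomorphism of finite abelian groups,
  $|\text{target}|/|\text{source}|=|\coker|/|\ker|$. Applying this to
  $f^*$ and to $\rho$, and using Proposition~\ref{prop:exact}, we get
  \[
  \frac{|K(G)|}{|K'|}=\frac{|\coker(f^*)|}{|\ker(f^*)|}
  =\frac{|\FF E_L/\Bb_-|}{|\Zb_H|}=2^{|V^\phi|-|E^\phi|-c}.\qedhere
  \]
\end{proof}

\begin{remark}
  For $c=1$ this is the formula in the Main Theorem of \cite{berget}.
  Its restatement in Section~5 of the arXiv version has the fractions
  inverted. Deleting the chord in Example~\ref{ex:running} confirms the
  direction above: there $|K(G)|=2n$, $|K'|=n$, and the exponent is $1$.
\end{remark}

\section{Open problems}

Two questions raised in \cite{berget} are not settled here. The first
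concerns Berget's injection from $\psi$-fixed bicycles to $\phi$-fixed
bicycles, which in our notation is $(x,a,a;x)\mapsto(x,0,x)$. Gaussian
elimination on $\rho$ computes both spaces, but one would like a
combinatorial construction of bicycles spanning a complement to the
image.

The second asks for a version of the Main Theorem in the weighted
setting of \cite{zy}, where edges may cross the axis. The left half of
$G$ is then no longer a copy of the quotient by $\phi$, so
Lemma~\ref{lem:fold}(c) would have to be replaced.

\end{document}
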